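\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defi}{Definition}
\newtheorem*{nota}{Notation}
\newtheorem*{ex}{Example}

\newcommand{\hd}{\mathcal{D}}
\newcommand{\hu}{\mathcal{U}}
\DeclareMathOperator{\GF}{\mathsf{GF}}
\DeclareMathOperator{\PG}{\mathsf{PG}}
\DeclareMathOperator{\AG}{\mathsf{AG}}

\begin{document}

\title{\bf A short proof of the direction bound\\ for at most $q$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fancsali, Sziklai and
Tak\'ats~\cite{fst} on the number of directions determined by at most
$q$ points of $\AG(2,q)$. Earlier proofs complete the R\'edei
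polynomial to a lacunary polynomial and factorize it. We only count
the fixed points and the critical points of a remainder.
\end{abstract}

\section{Introduction}

Throughout, $q$ is a power of a prime $p$, and $\AG(2,q)$ is the affine
plane over the field $\GF(q)$. A \emph{direction} is a parallel class
of lines, labelled by its slope in $\GF(q)\cup\{\infty\}$. The letter
$\hu$ always stands for a set of $n$ points of $\AG(2,q)$, where
$2\le n\le q$.

\begin{defi}[Determined directions]
A direction is \emph{determined} by $\hu$ if one of its lines contains
two points of $\hu$. We write $\hd$ for the set of these directions.
For $y\in\hd$, let $s(y)$ be the largest divisor of $q$ that divides
$|\ell\cap\hu|$ for all lines $\ell$ of direction $y$. Put
$s=\min_{y\in\hd}s(y)$.
\end{defi}

A set of more than $q$ points determines every direction, which is why
such sets are left out. The study of the case $n=q$ began with
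R\'edei~\cite{redei}. For this case, Blokhuis, Ball, Brouwer, Storme
and Sz\H{o}nyi~\cite{bbbss} and Ball~\cite{ball} bounded $|\hd|$ from
both sides in terms of $s$. For smaller sets the model is the following
result, which we shall recover rather than use.

\begin{thm}[Sz\H{o}nyi; Blokhuis]\label{thm:prime}
{\rm \cite[Theorem~5.2]{szonyi99}, see also \cite[Theorem~4]{fst}}
If $q=p$ and $\hu$ is not collinear, then $|\hd|\ge(n+3)/2$.
\end{thm}

Fancsali, Sziklai and Tak\'ats~\cite[Theorem~17]{fst} extended this to
all $q$. They introduced an algebraic parameter $t\ge s$ and showed
that a non-collinear set determines at least $(n-1)/(t+1)+2$
directions, and at most $(n-1)/(s-1)$ if $s>1$. Following
Sz\H{o}nyi~\cite{szonyi96}, they multiply the R\'edei polynomial by a
recursively computed cofactor to obtain a lacunary polynomial $X^q+H$.
They then split this polynomial into three factors according to its
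roots. Dona~\cite[Theorem~2.2]{dona} proved the lower bound again along
the same lines. These are the two proofs for general $q$ known to us.
For prime $q$, where $t=1$, a compact form of the argument appears in
a recent paper of Sziklai~\cite[Section~2]{sziklai}.

In this note we prove the whole theorem without the cofactor and
without the factorization. Both are replaced by the identity
$X^q-x=(X-x)^q$, which in Section~\ref{sec:rem} turns the lines meeting
$\hu$ into fixed points of one polynomial. In Section~\ref{sec:bounds}
we bound the degree of this polynomial from both sides, which proves
the theorem. The root counts involved descend from R\'edei's, and
Remark~\ref{rem:credit} says what is inherited.
Section~\ref{sec:ex} contains two examples and is not needed for the
proof.

\section{The remainder modulo the R\'edei polynomial}\label{sec:rem}

The homogeneous R\'edei polynomial of $\hu$ is
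\[
R(X,Y,Z)=\prod_{(a,b)\in\hu}(X-aY+bZ).
\]
To \emph{evaluate at the direction $y$} means to substitute
$(Y,Z)=(y,1)$, or $(Y,Z)=(1,0)$ if $y=\infty$. After this substitution,
the lines of direction $y$ are the sets $\{(a,b):aY-bZ=x\}$ with
$x\in\GF(q)$, and $R$ becomes
\[
R_y(X)=\prod_{x\in S_y}(X-x)^{m_x}.
\]
Here $S_y\subseteq\GF(q)$ labels the lines of direction $y$ that meet
$\hu$, and $m_x$ is the number of points of $\hu$ on the line
labelled $x$. Thus $\sum m_x=n$.

\begin{nota}
Let $g_y(X)$ be the remainder of $X^q$ on division by $R_y(X)$.
\end{nota}

\begin{prop}\label{prop:key}
For every direction $y$ and every $x\in S_y$,
\begin{equation}\label{eq:key}
(X-x)^{m_x}\ \big|\ g_y(X)-x .
\end{equation}
If $y\notin\hd$, then $g_y=X$. If $y\in\hd$ and $\hu$ is not collinear,
then $\deg g_y\ge2$.
\end{prop}

\begin{proof}
The polynomial $(X-x)^{m_x}$ divides both $X^q-g_y$ and
$(X-x)^q=X^q-x$. This gives~\eqref{eq:key}, and in particular $g_y$
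fixes each element of $S_y$. If $y\notin\hd$, then $g_y-X$ has $n$
roots and degree less than $n$, so it is zero. If $\hu$ is not
collinear, then $|S_y|\ge2$, so $g_y$ is not constant. If also
$y\in\hd$, then some $m_x\ge2$, and \eqref{eq:key} gives
$\deg g_y\ge2$.
\end{proof}

\begin{defi}[The parameter $t$, after~\cite{fst}]
If $\hu$ is collinear, put $t=q$. Otherwise, for $y\in\hd$, let $t(y)$
be the largest power of $p$ with $g_y\in\GF(q)[X^{t(y)}]$.
Equivalently, $g_y=f^{t(y)}$ for a polynomial $f$ with $f'\ne0$. Put
$t=\min_{y\in\hd}t(y)$.
\end{defi}

The polynomial $H(X,y)$ of~\cite{fst} is $-g_y(X)$, so these are the
same numbers as there. In~\cite{fst} it is written down only for
$y\ne\infty$. Everything below holds whether or not $y=\infty$ is
admitted in the minimum defining $t$.

\section{Bounds from the degree of the remainder}\label{sec:bounds}

In the two lemmas, $\hu$ is not collinear, $y\in\hd$ is fixed, and
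$d=\deg g_y$. Thus $2\le d<n\le q$.

\begin{lemma}\label{lem:above}
$d\le|\hd|-1$.
\end{lemma}

\begin{proof}
As $R$ is homogeneous and monic in $X$, the remainder of $X^q$ on
division by $R$ is homogeneous of degree $q$, and it evaluates to $g_z$
at each direction $z$. Its coefficient of $X^d$ is therefore a form of
degree $q-d$ in $Y,Z$. This form is nonzero at $y$. It vanishes at each
$z\notin\hd$, because $g_z=X$. Counting its zeros in $\PG(1,q)$ gives
$q+1-|\hd|\le q-d$.
\end{proof}

\begin{lemma}\label{lem:below}
$n-1\le(t(y)+1)(d-1)$.
\end{lemma}

\begin{proof}
The elements of $S_y$ are roots of $g_y-X$, so $|S_y|\le d$. Write
$\tau=t(y)$ and $g_y=f^\tau$, where $f'\ne0$. For $x\in S_y$ we have
$(f-f(x))^\tau=g_y-x$. By~\eqref{eq:key}, $f-f(x)$ vanishes at $x$ to
order at least $m_x/\tau$, so $f'$ vanishes there to order at least
$m_x/\tau-1$. Summing over $S_y$, we get
\[
\frac n\tau-d\ \le\ \frac n\tau-|S_y|\ \le\ \deg f'\ \le\ \frac d\tau-1,
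\]
which rearranges to the claim.
\end{proof}

\begin{thm}[Fancsali, Sziklai and Tak\'ats]\label{thm:main}
{\rm \cite[Theorem~17]{fst}}
Let $\hu$ be a set of at most $q$ points of $\AG(2,q)$ with
$\infty\in\hd$. Then
\begin{align*}
&\textbf{either}& 1=s\le t&<q &&\text{and}&
\frac{|\hu|-1}{t+1}+2\le|\hd|&\le q+1;\\
&\textbf{or}& 1<s\le t&<q &&\text{and}&
\frac{|\hu|-1}{t+1}+2\le|\hd|&\le\frac{|\hu|-1}{s-1};\\
&\textbf{or}& 1\le s\le t&=q &&\text{and}& \hd&=\{\infty\}.
\end{align*}
\end{thm}

\begin{proof}
A collinear set falls under the third case by definition. Otherwise
choose $y\in\hd$ with $t(y)=t$. Then $t\le\deg g_y<q$, and the two
lemmas give the lower bound $n-1\le(t+1)(|\hd|-2)$.

Since $s$ divides $q$ and every $m_x$, both $X^q$ and $R_y$ are
polynomials in $X^s$. Hence so is the remainder $g_y$, and $s\le t$.

Finally, there are only $q+1$ directions, and each of the $|\hd|$ lines
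with a determined direction through a given point of $\hu$ contains at
least $s-1$ further points of $\hu$. So $|\hd|(s-1)\le n-1$.
\end{proof}

The hypothesis $\infty\in\hd$ served only to name the direction in the
third case. The assumption of~\cite[Section~4]{fst} that some direction
is not determined, which implies $n\le q$, was not otherwise needed.
If $q=p$, then $t<q$ forces $t=1$, and Theorem~\ref{thm:prime} follows.

\begin{rem}[Relation to earlier proofs]\label{rem:credit}
The proof stays within R\'edei's method, and it is simpler because
several steps of that method can be dropped. Treating non-determined
directions as zeros of a coefficient is an idea of R\'edei and
Sz\H{o}nyi; Lemma~\ref{lem:above} is a homogeneous version of
\cite[Lemma~15]{fst} that uses a single coefficient. Counting distinct
roots with $g_y-X$ and repeated roots with a derivative is also due to
R\'edei. It underlies \cite[Lemma~16]{fst} and the proofs
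in~\cite{dona,sziklai}, and for $q=p$ our count is essentially the one
in~\cite{sziklai}. A several-variable relative of~\eqref{eq:key} is
used in the proof of \cite[Lemma~2]{sziklai} to study extremal sets
over prime fields.

The change made here is to start from~\eqref{eq:key}, which involves
only the lines that meet $\hu$. The cofactor, the recursion for its
coefficients and their divisibility properties
\cite[Remark~10, Proposition~11]{fst} then play no role. Nor do the
additional roots and the nonlinear factors of $X^q+H$, which have to
be carried through the factorizations in \cite[Lemma~16]{fst}
and~\cite{dona}.
\end{rem}

\section{Two examples}\label{sec:ex}

By the Chinese remainder theorem, $g_y$ is the only polynomial of
degree less than $n$ that satisfies~\eqref{eq:key} for all $x\in S_y$.
So $t(y)$ does not change when the field is extended, and it can
sometimes be read off at once. In both examples, $\GF(r)$ is a proper
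subfield of $\GF(q)$.

\begin{ex}[Equality in both bounds]
Let $\hu$ be the subplane $\AG(2,r)$. For $y\in\hd$ we have
$S_y=\GF(r)$ and all $m_x=r$, so $g_y=X^r$. Hence $s=t=r$, and both
bounds of Theorem~\ref{thm:main} equal $r+1=|\hd|$.
\end{ex}

A set is called \emph{maximal} if adding any point to it creates a new
direction. Conjecture~20 of~\cite{fst} predicts that a maximal set has
$t(y)=s(y)$ whenever $t(y)>2$. In this form, for individual directions,
it fails.

\begin{ex}[A maximal set with $s(0)=1$ and $t(0)=r$]
Let $r\ge4$, take $\omega\in\GF(q)\setminus\GF(r)$, and put
\[
A=\bigl(\GF(r)\setminus\{1\}\bigr)\cup\{\omega\},\qquad
\hu=(A\times\{0\})\cup\{(0,-1)\}.
\]
Then $R_0=X^r(X-1)$ and $g_0=X^r$, so $s(0)=1$ and $t(0)=r$.

An affine map of $\GF(q)$ that permutes $A$ sends at least $r-2\ge2$
elements of $\GF(r)$ into $\GF(r)$, so it permutes $\GF(r)$. It
therefore fixes $1$ and $\omega$, and is the identity. Now suppose that
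adding $(u,v)$ to $\hu$ creates no new direction. The non-horizontal
directions in $\hd$ are those of the vectors $(a,1)$ with $a\in A$. If
$v=0$, joining $(u,v)$ to $(0,-1)$ shows that $u\in A$. If $v\ne0$,
joining it to $A\times\{0\}$ shows that $a\mapsto(u-a)/v$ permutes $A$,
whence $(u,v)=(0,-1)$. In both cases $(u,v)\in\hu$, so $\hu$ is
maximal.
\end{ex}

\end{document}
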